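\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{announcethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\CH}{\mathrm{CH}^{\Delta}}
\newcommand{\ch}{\mathrm{ch}^{\Delta}}
\newcommand{\iCH}{{}_{\cap}\mathrm{CH}^{\Delta}}
\newcommand{\Cyc}{\mathrm{Z}^{\Delta}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\stab}{\textup{-stab}}
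\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dperf}{\mathrm{D^{perf}}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\THH}{THH}

\begin{document}
\title{Chow groups of stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Balmer's tensor triangular Chow groups in modular representation theory. For every block with abelian defect groups we compute the subgroups on which Klein's intersection theory is defined: their sum over all dimensions is the direct sum of Brauer's lower defect groups of the block. For groups with abelian Sylow $p$-subgroups we decide exactly when the triangulated Gersten conjecture holds, show that this is also exactly when an intersection product exists, and determine the Chow ring. For an arbitrary finite group we prove that the dimension of a modular representation annihilates the $p$-adic integral cohomology away from its support. Finally, we answer a question of Klein by showing that the two definitions of rational equivalence, which agree for the blocks above, differ on an explicit singular fourfold.
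\end{abstract}

\tableofcontents

\section{Introduction}
The Chow groups of a non-singular variety $X$ can be read off from the category $\Dperf(X)$, filtered by dimension of support. Balmer \cite{Bal13} proposed to take this description as a definition. It produces groups
\[\CH_i(\T)\]
for every tensor triangulated category $\T$ with a dimension function. Klein \cite{Kle16a} proved that they recover the classical groups and established their functoriality. In \cite{Kle16b} he singled out subgroups $\iCH_i(\T)\subset\CH_i(\T)$, which are the whole groups for a non-singular variety. He constructed an intersection product on them, conditional on a triangulated version of Gersten's conjecture.

What do these groups measure when $\T$ does not come from a variety? The basic test case is the stable category $kG\stab$ of a finite group $G$ over an algebraically closed field $k$ of characteristic $p$. Klein found $\Z/p^n$ in dimension $0$ for the cyclic group of order $p^n$, and $\Z/2$ in dimensions $0$ and $1$ for the four-group. We know of no other computation for stable module categories.

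In this article we give an answer for all blocks with abelian defect groups. Brauer \cite{Bra69} attached to a block $B$ a list of $p$-subgroups $Q$ with multiplicities $m_B(Q)$, its \emph{lower defect groups} for the $p$-regular classes. Their orders are the elementary divisors of the Cartan matrix, so they determine $\K_0(B\stab)$. The Chow groups see the structure of these groups as well. For an abelian $p$-group $Q$, let $q_1(Q)\ge q_2(Q)\ge\cdots$ be the orders of its cyclic factors, followed by $1$'s.

\begin{announcethm}[\ref{main}]
Let $B$ be a block of $kG$ with abelian defect groups. For all $i\ge0$,
\[\iCH_i(B\stab)\cong\bigoplus_Q\big(\Z/q_{i+1}(Q)\big)^{m_B(Q)},\qquad\text{so that}\qquad\bigoplus_i\iCH_i(B\stab)\cong\bigoplus_QQ^{m_B(Q)}.\]
The subgroup $\iCH_i\subset\CH_i$ consists exactly of the classes of modules, and the quotient is the negative $\K$-group $\K_{-1}(B\stab_{(i-1)})$.
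\end{announcethm}

In particular, the groups $\iCH_i$ of an abelian $p$-group add up to the group itself, which accounts for both of Klein's examples. The term $\K_{-1}$ vanishes for $i=0$. We do not compute it in general, but we show that it is infinite for an abelian $p$-group of rank $r$ when $1\le i\le r-3$ (Proposition \ref{infinite}). So in higher rank one must pass to $\iCH$ to get finite groups.

The same methods settle the existence of the intersection product.

\begin{announcethm}[see Theorem \ref{gersten}]
Let $G$ have abelian Sylow $p$-subgroups of rank $r\ge1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The triangulated Gersten conjecture holds for $kG\stab$.
\item $\iCH_*(kG\stab)$ has a $\K_0(kG\stab)$-bilinear product with unit the class of $k$.
\item For each $p$-regular $g\in G$, the Sylow $p$-subgroups of $C_G(g)$ are of the form $(\Z/q)^r$ with $q\ge1$.
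\end{enumerate}
For $G=(\Z/q)^r$ the resulting Chow ring is $(\Z/q)[h]/(h^r)$.
\end{announcethm}

For non-abelian defect groups the picture is different (Remark \ref{nonabelian}), and we have no formula. We do prove a general result on the torsion, which bounds the order of the fundamental class from below (Corollary \ref{fundamental}). It would follow from a trace argument for modules that lift to characteristic zero, but no lift is assumed.

\begin{announcethm}[\ref{annihilate}]
Let $G$ be any finite group, $M$ a $kG$-module and $W$ the ring of Witt vectors of $k$. If $\zeta\in\Hh^{2n}(G,W)$, $n>0$, vanishes on the support of $M$, then $(\dim_kM)\,\zeta^N=0$ for $N\gg0$.
\end{announcethm}

Lastly we turn to the definition itself. Rational equivalence can be defined by $\K$-theory, as for $\CH_i$, or by divisors of automorphisms, which gives groups $\ch_i$ and surjections $\ch_i\to\CH_i$. Klein proved that these are bijective for non-singular varieties with an ample line bundle and left the general case open \cite[\S5]{Kle16a}. They are bijective for blocks with abelian defect groups (Theorem \ref{main}), but not always.

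\begin{announcethm}[\ref{counter}]
Let $X\subset\mathbb{A}^5_{\mathbb{C}}$ be the hypersurface $z(xyz+x^3+ty^3)+w(y^3+z^3+w^3)=0$. The kernel of $\ch_0(\Dperf(X))\to\CH_0(\Dperf(X))$ contains an element of infinite order.
\end{announcethm}

Our main tool is a way of projecting a module from a point outside its support. It is modelled on Chow's moving lemma and on Quillen's proof of Gersten's conjecture \cite[\S7]{Qui73}. The relation between the dimension and the complexity of modules over abelian groups goes back to Carlson \cite{Car79,Car83} and to Bessenrodt \cite{Bes89,Bes90}, who used it to recover an abelian defect group from the modules of a block. The new point here is that these numerical invariants detect rational equivalence.

\section{Definitions and conventions}

\subsection{Cycles and rational equivalence}
\begin{conv}
Our triangulated categories and functors come with their usual enhancements as stable $\infty$-categories, and $\K_j$ denotes non-connective $\K$-theory \cite{Sch06,BGT13}. Thus $\K_0$ of a Verdier quotient is the Grothendieck group of its idempotent completion. We use localization sequences, compatibility with filtered unions, and additivity: a finitely filtered exact functor induces the sum of the maps induced by its graded pieces.
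\end{conv}

Let $\T$ be idempotent complete and filtered by thick subcategories $\T_{(i)}$, with $\T_{(i)}=0$ for $i<0$. In all our examples, $\T_{(i)}$ consists of the objects whose support has Krull dimension at most $i$. The \emph{cycle group} is $\Cyc_i=\K_0(\T_{(i)}/\T_{(i-1)})$. It lies in the exact sequence
\begin{equation}\label{loc}
\K_0(\T_{(i-1)})\to\K_0(\T_{(i)})\xrightarrow{\cyc}\Cyc_i\xrightarrow{\partial}\K_{-1}(\T_{(i-1)})\to\K_{-1}(\T_{(i)}).
\end{equation}

\begin{dfn}[see \cite{Bal13,Kle16a,Kle16b}]
Let $\Rat_i\subset\Cyc_i$ be the image under $\cyc$ of the kernel of $\K_0(\T_{(i)})\to\K_0(\T_{(i+1)})$. Let $\Div_i\subset\Rat_i$ be generated by the \emph{divisors}
\[\cyc\big([\cone\alpha]-[\cone\beta]\big),\]
where $\alpha,\beta\colon b\to a$ are morphisms in $\T_{(i+1)}$ with cones in $\T_{(i)}$. Let $\delta$ be the composite of $\partial$ with $\K_{-1}(\T_{(i-1)})\to\K_{-1}(\T_{(i-1)}/\T_{(i-2)})$. Then
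\[\CH_i(\T)=\Cyc_i/\Rat_i,\qquad\ch_i(\T)=\Cyc_i/\Div_i,\qquad\iCH_i(\T)=\ker(\delta)/\Rat_i.\]
\end{dfn}

An exact functor that preserves the filtrations preserves all these subgroups. We write $F_i$ for the image of $\K_0(\T_{(i)})$ in $\K_0(\T)$.

\begin{lma}\label{formal}
Assume that the following hold for all $i$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If a class in $\K_0(\T_{(i)})$ vanishes in $\K_0(\T)$, then its cycle lies in $\Div_i$.
\item The map $\K_{-1}(\T_{(i)})\to\K_{-1}(\T_{(i+1)})$ is zero.
\end{enumerate}
Then $\ch_i=\CH_i$, $\ \iCH_i=\im(\cyc)/\Rat_i\cong F_i/F_{i-1}$ and $\CH_i/\iCH_i\cong\K_{-1}(\T_{(i-1)})$.
\end{lma}
\begin{proof}
Let $N$ be the kernel of $\K_0(\T_{(i)})\to\K_0(\T)$. By (P1), the inclusions $\Div_i\subset\Rat_i\subset\cyc(N)$ are equalities. Hence $\im(\cyc)/\Rat_i\cong F_i/F_{i-1}$ by (\ref{loc}). By (P2), $\partial$ is surjective and $\K_{-1}(\T_{(i-1)})\to\K_{-1}(\T_{(i-1)}/\T_{(i-2)})$ is injective. So $\ker\delta=\ker\partial=\im(\cyc)$, with quotient $\K_{-1}(\T_{(i-1)})$.
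\end{proof}

\subsection{Modular representation theory}\label{conventions}
The field $k$ is algebraically closed of characteristic $p$, and $W$ is its ring of Witt vectors. Modules are finite-dimensional. We use standard facts on vertices, Brauer characters and varieties without comment; see \cite{Ben91,NT89}.

The category $\T=kG\stab$ is the quotient of $\Db(kG)$ by the perfect complexes. Its spectrum is $X_G=\Proj\Hh^*(G,k)$ \cite{Bal05}, and $\T_{(i)}$ consists of the modules of complexity $\cx M\le i+1$. For a block $B$, the direct factor $B\stab$ inherits the filtration, and the Chow groups of $kG\stab$ are the sums of those of the blocks.

For a specialization closed subset $Z\subset X_G$, let $\T_Z$ consist of the objects supported in $Z$. We have \emph{excision} \cite{Bal07,BF07}: for closed $Y,Z$, the functor $\T_Z/\T_{Z\cap Y}\to\T_{Z\cup Y}/\T_Y$ is an equivalence up to direct summands.

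By Brauer's theorem on the Cartan matrix, the ring $\K_0(\T)$ is killed by a power of $p$. It acts on all groups $\K_j(\T_Z/\T_Y)$. So these are $p$-primary torsion, and we can test vanishing in their subquotients after tensoring with $W$.

\section{Abelian $p$-groups}

\subsection{Projection from a point}
\begin{conv}
In this section $G=\langle g_1\rangle\times\dots\times\langle g_r\rangle$ is an abelian $p$-group with factors of orders $q_1\ge\dots\ge q_r>1$. We put $q=q_r$, $x_j=g_j-1$ and
\[A=kG=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r}).\]
Let $A'$ be the subalgebra generated by $x_1,\dots,x_{r-1}$. We write $\D(A)_{\le d}\subset\Db(A)$ for the complexes $M$ of complexity at most $d$, measured by the growth of $\Ext^*_A(M,k)$. Thus $\T_{(i)}=\D(A)_{\le i+1}/\D(A)_{\le0}$.
\end{conv}

For $\lambda\in k^r$ with $\lambda_r\ne0$, put $z=\sum_j\lambda_jx_j^{q_j/q}$. Then $z^q=0$, and $z$ and $A'$ generate $A$. Comparing dimensions, we see that the subalgebra $k[z]$ has dimension $q$ and that $A=A'\otimes k[z]$.

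\begin{lma}\label{generic}
If $M\in\Db(A)$ has complexity less than $r$, then $M$ is perfect over $k[z]$ for general $\lambda$.
\end{lma}
\begin{proof}
We may assume that $M$ is a module. Its restriction to the subgroup generated by the $g_j^{q_j/p}$ has complexity less than $r$, so its rank variety is a proper closed subset of $k^r$ \cite{Car83}. Since $z^{q/p}=\sum_j\lambda_j^{q/p}(g_j^{q_j/p}-1)$, the module $M$ is free over $k[z^{q/p}]$ for general $\lambda$. This forces all Jordan blocks of $z$ to have size $q$.
\end{proof}

Let $\D_z\subset\Db(A)$ be the thick subcategory of complexes that are perfect over $k[z]$. Using $A/zA=A'$ we define
\[\rho=A'\otimes^{\mathrm L}_A-\colon\D_z\to\Db(A'),\qquad\Inf,\ \Ind\colon\Db(A')\to\Db(A),\]
where $\Inf N=N\otimes k$ and $\Ind N=A\otimes_{A'}N=N\otimes k[z]$. One should think of $\Inf\rho M$ as the cone over $M$ with vertex $z$, and of $\Ind\rho M$ as the projection of $M$ to a hyperplane.

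\begin{lma}\label{project}
\begin{enumerate}[label=(\alph*)]
\item We have $\cx\rho M=\cx M$, $\ \cx\Ind N=\cx N$ and $\cx\Inf N\le\cx N+1$.
\item The inclusion $\D_z\to\Db(A)$ and the functor $\Ind\circ\rho$ both have a filtration with $q$ graded pieces, each isomorphic to $\Inf\circ\rho$.
\end{enumerate}
\end{lma}
\begin{proof}
By adjunction, $\Ext^*_{A'}(\rho M,k)=\Ext^*_A(M,k)$ and $\Ext^*_A(\Ind N,k)=\Ext^*_{A'}(N,k)$. Moreover $\Ext^*_A(\Inf N,k)=\Ext^*_{A'}(N,k)\otimes\Ext^*_{k[z]}(k,k)$. This gives (a). The ideals $z^jA$ filter the bimodule $A$ with $q$ quotients isomorphic to $A/zA$. Tensoring this filtration with $M$ over $A$, and with $\rho M$ over $A'$, gives (b).
\end{proof}

For $d\ge0$ let $L_d=A/(x_j:j\le d)$. This is the permutation module on the cosets of a subgroup of rank $\min(d,r)$. It has complexity $\min(d,r)$ and dimension $\prod_{j>d}q_j$. For $d<r$ it is induced from the corresponding module over $A'$.

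\begin{prop}\label{allK}
For all $j\in\Z$ and $d\ge0$, the image of $\K_j(\D(A)_{\le d})\to\K_j(\D(A)_{\le d+1})$ is $\K_j(k)\cdot[L_d]$. In particular this map is zero for $j<0$.
\end{prop}
\begin{proof}
If $d\ge r$, both categories are $\Db(A)$ and $L_d=k$. The claim then follows from d\'evissage \cite{Qui73} and the vanishing of the negative $\K$-groups of a noetherian abelian category \cite{Sch06}.

For $d<r$ we use induction on $r$. A class $a$ in the source comes from a thick subcategory generated by one object. By Lemma \ref{generic}, this subcategory lies in some $\D_z$. By Lemma \ref{project} and additivity, $a=\Ind\rho(a)$ in $\K_j(\D(A)_{\le d+1})$. Now apply the induction hypothesis to $\rho(a)\in\K_j(\D(A')_{\le d})$, and use that $\Ind$ preserves complexity.
\end{proof}

\subsection{Divisors and Chow groups}
In degree zero the projection is realized by a single divisor, coming from a deformation to the associated graded module.

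\begin{prop}\label{rees}
Let $i\ge0$ and let $M$ be a module of complexity at most $d=i+1$. Then $n=\dim M/\dim L_d$ is an integer, and $\cyc([M]-n[L_d])\in\Div_i$.
\end{prop}
\begin{proof}
If $d\ge r$, then $\T_{(i)}=\T$ and we use a composition series. Otherwise choose $z$ such that $M$ is free over $k[z]$. Then $\rho M=M/zM$, and $z^jM/z^{j+1}M\cong\rho M$ for $0\le j<q$. Consider the subspaces
\[N'=\bigoplus_{j\ge0}(z^{j+1}M)\,t^j\ \subset\ N=\bigoplus_{j\ge0}(z^jM)\,t^j\]
of $M[t]$. We make them $A$-modules by letting $A'$ act as before and $z$ act as $zt$. They are finite extensions of copies of $\Inf\rho M$, so they lie in $\T_{(i+1)}$.

The inclusion $\beta\colon N'\to N$ has cokernel $\bigoplus_jz^jM/z^{j+1}M\cong\Ind\rho M$. Multiplication by $1-t$ is another injective homomorphism $\alpha\colon N'\to N$. Its image is killed by the surjection $N\to M$, $t\mapsto1$. As $\dim N-\dim N'=\dim M$, the cokernel of $\alpha$ is $M$. Hence $\cyc([M]-[\Ind\rho M])$ is a divisor. The two modules have the same dimension and $\Ind$ preserves divisors, so we conclude by induction on $r$.
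\end{proof}

\begin{cor}\label{pgroup}
The category $kG\stab$ satisfies \textup{(P1)} and \textup{(P2)}. The group $\iCH_i(kG\stab)$ is cyclic of order $q_{i+1}(G)$, generated by $L_{i+1}$.
\end{cor}
\begin{proof}
Dimension identifies $\K_0(\T)$ with $\Z/|G|$. After adding free modules, a class as in (P1) is therefore a difference of two modules of equal dimension, and Proposition \ref{rees} applies. The artinian ring $A$ has no negative $\K$-groups, so $\K_{-1}(\T_{(i)})=\K_{-1}(\D(A)_{\le i+1})$, and (P2) follows from Proposition \ref{allK}. Finally, $F_i$ is generated by $\dim L_{i+1}$, and we apply Lemma \ref{formal}.
\end{proof}

\subsection{Cycles that are not classes of modules}
\begin{prop}\label{infinite}
For $1\le i\le r-3$ the groups $\K_{-1}(\T_{(i-1)})$ and $\CH_i(kG\stab)$ are infinite.
\end{prop}
\begin{proof}
By Lemma \ref{formal} we need only treat $\K_{-1}(\T_{(i-1)})=\K_{-1}(\D(A)_{\le i})$. The map
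\[\Ind\colon\K_{-1}(\D(A')_{\le i})\to\K_{-1}(\D(A)_{\le i})\]
is injective. Indeed, if $\Ind(a)$ vanishes, it already does so in a thick subcategory generated by one object. This lies in some $\D_z$, and $\rho\circ\Ind$ is the identity. So we may assume that $r=i+3\ge4$.

Let $C=k^{hG}$ be the $E_\infty$-algebra of cochains on $BG$. Since $k$ generates $\Db(A)$, we have $\Db(A)=\Dperf(C)$. Let $y_1,\dots,y_r\in\Hh^2(G,k)$ be the reductions of the standard generators of $\Hh^2(G,\Z)$. Then $\Hh^*(G,k)$ is finite and free over $k[y_1,\dots,y_r]$. Let $e\in\Hh^1(G,k)$ be dual to $g_1$. The homomorphism $\Z\to G$ given by $g_1$ makes the circle $B\Z$ act on $BG$, hence on $C$ and its localizations. The associated derivation $\Delta\colon\Hh^n\to\Hh^{n-1}$ satisfies $\Delta e=\pm1$. It also satisfies $\Delta y_j=0$, because $\Hh^1(G,\Z)=0$.

For a localization $C'$ of $C$, the Hochschild homology $\mathrm{HH}(C'/k)$ is the free $E_\infty$-$k$-algebra with circle action on $C'$. The Dennis trace therefore gives maps
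\[\tau\colon\K(C')\to\mathrm{HH}(C'/k)\to C',\]
natural in $C'$, of which the second is equivariant. An element $u\in\pi_1C'=\pi_2B\mathrm{GL}_1(C')$ defines a class $\{u\}\in\K_2(C')$. We claim that
\[\tau\{u\}=\pm\Delta u+\epsilon u^2\]
for a constant $\epsilon$. In the universal case $k[\Omega S^2]$, the trace of $\{u\}$ is the class of the constant loops in $\Hh_2(LS^2,k)$. This group is spanned by $u^2$ and by the rotation of $u$. Evaluation $LS^2\to S^2$ sends these two classes to $0$ and $\pm[S^2]$, which proves the claim.

Let $\mathfrak p=(y_1,y_2,y_3)$ and $f=y_1y_2y_3$. By localization, the $\K$-theory of the perfect $C$-modules supported on $V(\mathfrak p)$ is the total fibre of the cube obtained from $\K(C)$ by inverting subsets of $\{y_1,y_2,y_3\}$. These modules have complexity at most $i$. Conversely, every object of $\D(A)_{\le i}$ is supported on $V(\mathfrak p)$ after homogeneous localization at $\mathfrak p$. We obtain maps
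\[\K_2(C[f^{-1}])\to\K_{-1}(\D(A)_{\le i})\to\K_{-1}(C_{\mathfrak p}\text{ on }\mathfrak p)\xrightarrow{\tau}\Hh^3_{\mathfrak p}\big(\Hh^*(G,k)_{\mathfrak p}\big).\]
By naturality, the composite is $\tau$ followed by the \v{C}ech projection to local cohomology.

For $c\in k$ take $u=c\,ey_4^2/f$. Then $\Delta u=\pm c\,y_4^2/(y_1y_2y_3)$. Since $e^2$ is $0$ or $y_1$, the element $u^2$ is a scalar multiple of $y_4^4/(y_1y_2^2y_3^2)$. These two fractions are linearly independent in local cohomology. So different values of $c$ give different classes.
\end{proof}

\section{Blocks with abelian defect groups}

\subsection{Brauer characters and lower defect groups}
Now let $G$ be any finite group. For a $p$-regular element $g$, let $S_g$ be a Sylow $p$-subgroup of $C_G(g)$, and let $1_g$ be the characteristic function of the class of $g$. Sums over $g$ run over the $p$-regular classes.

If $P\le S_g$, then the characteristic function $\delta_g$ of $g$ on the $p$-regular elements of $\langle g\rangle\times P$ is a $W$-combination of linear Brauer characters, and
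\begin{equation}\label{induce}
\Ind_{\langle g\rangle\times P}^G\delta_g=[C_G(g):\langle g\rangle\times P]\cdot1_g=(\text{unit of }W)\cdot[S_g:P]\cdot1_g.
\end{equation}
Taking $P=S_g$, we see that Brauer characters identify $R=W\otimes\K_0(\Db(kG))$ with $\bigoplus_gW\cdot1_g$. For a $p$-subgroup $Q$, let $R_Q\subset R$ be spanned by the relatively $Q$-projective modules. Thus $R/R_1=W\otimes\K_0(kG\stab)$.

\begin{lma}\label{RQ}
We have $R_Q=\bigoplus_gW\cdot n_Q(g)1_g$, where $n_Q(g)=\min_{x\in G}[S_g:S_g\cap Q^x]$.
\end{lma}
\begin{proof}
Formula (\ref{induce}) with $P=S_g\cap Q^x$ gives the inclusion $\supset$. Conversely, let $M$ be relatively $Q$-projective. The eigenspaces of $g$ are summands of $M|_{S_g}$. By Mackey's formula, each of their indecomposable summands is projective relative to some $S_g\cap Q^x$. By Green's indecomposability theorem its dimension is divisible by $n_Q(g)$. Hence so is the value of the Brauer character at $g$.
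\end{proof}

Let $B$ be a block. We denote by $b$ both its block idempotent and the corresponding projection of $R$, which preserves every $R_Q$.

\begin{dfn}[see \cite{Bra69,Ols80}]
Let $J_Q\subset Z(kG)$ be spanned by the class sums of those $p$-regular $g$ for which $S_g$ is conjugate to a subgroup of $Q$. The \emph{multiplicity of $Q$ as a lower defect group of $B$} is
\[m_B(Q)=\dim_k\Big(bJ_Q\Big/\sum_{Q'<Q}bJ_{Q'}\Big).\]
It is often written $m_B^{(1)}(Q)$. Direct sums over $Q$ run over conjugacy classes of $p$-subgroups.
\end{dfn}

\begin{lma}\label{KS}
There are a set $I$ of $p$-regular classes and an isomorphism $bR\cong\bigoplus_{g\in I}W$ that carries $bR_Q$ onto $\bigoplus_{g\in I}n_Q(g)W$ for all $Q$. The number of $g\in I$ with $S_g$ conjugate to $Q$ is $m_B(Q)$. For $g\in I$, the group $S_g$ lies in a defect group of $B$.
\end{lma}
\begin{proof}
Consider finitely generated $W$-modules equipped with a family of submodules indexed by the $p$-subgroups of $G$. Their endomorphism rings are finite over the complete ring $W$, so the Krull--Schmidt theorem holds for them. By Lemma \ref{RQ}, the object $(R,(R_Q)_Q)$ is the sum of the indecomposable objects $W\cdot1_g$. Its summand $bR$ is isomorphic to the sum of some of them.

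The map $\varphi\mapsto\sum_{x\ p\text{-regular}}\varphi(x^{-1})x$ embeds $R/pR$ into $Z(kG)$ and sends $R_Q$ onto $J_Q$. It commutes with $b$, because a Brauer character of a block, extended by zero, is a combination of the ordinary characters of that block. This gives the count. Finally, $bR_D=bR$ for a defect group $D$, so $n_D(g)=1$ for $g\in I$.
\end{proof}

\subsection{Decomposing the identity functor}
Call a functor between stable categories \emph{admissible} if it is given by a $p$-permutation bimodule that is projective on either side. Such functors are closed under composition. They carry projective resolutions to projective resolutions, so they do not raise complexity.

For a character $\chi\colon\langle g\rangle\to k^\times$, let $\Phi_{g,\chi}(M)$ be the $\chi$-eigenspace of a $kG$-module $M$, viewed as a $kS_g$-module. For a $kS_g$-module $N$, let $\Psi_{g,\chi}(N)=\Ind_{\langle g\rangle\times S_g}^G(\chi\otimes N)$. Both functors are admissible. If $f_g\colon X_{S_g}\to X_G$ is the finite map induced by restriction, then
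\begin{equation}\label{supports}
\supp\Phi_{g,\chi}(M)\subset f_g^{-1}(\supp M),\qquad\supp\Psi_{g,\chi}(N)\subset f_g(\supp N).
\end{equation}

\begin{lma}\label{brauer}
Let $\T=kG\stab$ and let $Y\subset Z$ be specialization closed. The identity of $W\otimes\K_j(\T_Z/\T_Y)$ is a $W$-combination of the maps induced by the functors $\Psi_{g,\psi}\circ\Phi_{g,\chi}$.
\end{lma}
\begin{proof}
The group is an $R$-module. By (\ref{induce}), the unit $\sum_g1_g$ of $R$ is a combination of the modules $\Psi_{g,\theta}(k)$. Frobenius reciprocity gives $\Psi_{g,\theta}(k)\otimes M\cong\bigoplus_\chi\Psi_{g,\theta\chi}\Phi_{g,\chi}(M)$, naturally in $M$.
\end{proof}

For a block we need to use only subgroups of a defect group. The first step of the next proof is a standard induction argument for $p$-permutation modules; compare \cite{Bol98}.

\begin{lma}\label{identity}
Let $B$ have defect group $D$. The identity of $W\otimes\K_j(B\stab_{(i)})$ is a $W$-combination of maps induced by composites of admissible functors
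\[B\stab\xrightarrow{\Phi}kQ\stab\xrightarrow{\Psi}B\stab,\qquad Q\le D.\]
\end{lma}
\begin{proof}
Let $\Gamma$ be a finite group and $V$ an indecomposable $p$-permutation $k\Gamma$-module with vertex $P$. We claim that, in the Green ring tensored with $W$, the class of $V$ is a combination of modules $\Ind_H^\Gamma\theta$, where $\theta$ is one-dimensional and $H$ has a normal Sylow $p$-subgroup contained in $P$.

The Green correspondent of $V$ is a projective module for $N_\Gamma(P)/P$. By Lemma \ref{RQ} with $Q=1$ and formula (\ref{induce}), its character is a $W$-combination of characters induced from linear characters of cyclic $p'$-subgroups. Projective modules are determined by their characters, so this relation holds in the Green ring. Inflate it to $N_\Gamma(P)$ and induce to $\Gamma$. The Green correspondent becomes the sum of $V$ and of $p$-permutation modules with vertices properly contained in $P$. The claim follows by induction on $|P|$.

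We apply this to $\Gamma=G\times G$ and $V=B$, whose vertex is the diagonal $\Delta D$. Let $H$ have normal Sylow subgroup $\Delta Q$ with $Q\le D$, and let $H_2$ be its projection to the second factor. Then $Q$ is the Sylow $p$-subgroup of $H_2$. As $H$ meets $G\times1$ and $1\times G$ in $p'$-groups, the bimodule $U=\Ind_H^{G\times H_2}\theta$ is projective on either side. Since $\Ind_H^\Gamma\theta=U\otimes_{kH_2}kG$, the corresponding functor is a composite of admissible functors through $kH_2\stab$. Now insert the decomposition of Lemma \ref{brauer} for $H_2$, and project to $B$.
\end{proof}

\subsection{The computation}
\begin{thm}\label{main}
Let $B$ be a block with abelian defect groups and $\T=B\stab$. For all $i\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $\ch_i(\T)=\CH_i(\T)$.
\item The subgroup $\iCH_i(\T)$ consists of the classes of modules of complexity at most $i+1$, and $\CH_i(\T)/\iCH_i(\T)\cong\K_{-1}(\T_{(i-1)})$.
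\item $\iCH_i(\T)\cong F_i/F_{i-1}\cong\bigoplus_Q(\Z/q_{i+1}(Q))^{m_B(Q)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Phi,\Psi$ be as in Lemma \ref{identity}. The groups $Q$ occurring there are abelian. If $a\in\K_0(\T_{(i)})$ vanishes in $\K_0(\T)$, then $\Phi(a)$ vanishes in $\K_0(kQ\stab)$. By Corollary \ref{pgroup} its cycle is a sum of divisors, and then so is the cycle of $\Psi\Phi(a)$. Thus $\cyc(a)$ vanishes in $W\otimes\ch_i(\T)$, which proves (P1). In the same way, a class in $\K_{-1}(\T_{(i)})$ dies in $\K_{-1}(\T_{(i+1)})$ because the corresponding statement holds for each $\Phi(a)$. This is (P2). By Lemma \ref{formal}, it remains to compute $F_i/F_{i-1}$.

We claim that, for $d\ge0$, the preimage of $W\otimes F_{d-1}$ in $bR$ is the sum of the $bR_P$ over the $p$-subgroups $P$ of $p$-rank at most $d$. A relatively $P$-projective module has complexity at most $d$, which gives one inclusion. Conversely, by Lemma \ref{identity} and Proposition \ref{rees}, the module $W\otimes F_{d-1}$ is spanned by classes $\Psi(k[Q/Q'])$ with $Q'$ of rank at most $d$. The bimodule defining $\Psi$, restricted to $G\times Q'$, is a summand of a sum of modules $k[(G\times Q')/U]$, where the $U$ are $p$-groups that inject into both factors. So $\Psi(k[Q/Q'])$ is a summand of a sum of modules $k[G/P]$, with each $P$ isomorphic to a subgroup of $Q'$. This proves the claim.

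Now use Lemma \ref{KS}. In the summand indexed by $g\in I$, the above sum is generated by the least index in $S_g$ of a subgroup of rank at most $d$. As $S_g$ is abelian, this index is $\prod_{j>d}q_j(S_g)$. Therefore
\[W\otimes F_i/F_{i-1}\cong\bigoplus_{g\in I}W/q_{i+1}(S_g),\]
and this determines the finite abelian $p$-group $F_i/F_{i-1}$.
\end{proof}

If $G$ has abelian Sylow $p$-subgroups, we can sum the claim in the proof over all blocks and apply Lemma \ref{RQ} directly. This gives
\begin{equation}\label{filtration}
W\otimes\K_0(kG\stab)=\prod_gW/|S_g|,\qquad W\otimes F_i=\prod_g\Big(\prod_{j>i+1}q_j(S_g)\Big)\cdot W/|S_g|.
\end{equation}
In particular, $\bigoplus_i\iCH_i(kG\stab)\cong\bigoplus_gS_g$.

\begin{ex}
Let $G$ be the symmetric group of degree $n<p^2$. Then $\iCH_i(kG\stab)$ is an $\mathbb{F}_p$-vector space. Its dimension is the number of partitions $(1^{m_1}2^{m_2}\cdots)$ of $n$ that have no part divisible by $p$ and satisfy $\sum_j\lfloor m_j/p\rfloor>i$.
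\end{ex}

\section{Intersection products}

\subsection{The Gersten conjecture}
Let $G$ have abelian Sylow $p$-subgroups of rank $r\ge1$, and let $\T=kG\stab$. Then $X_G$ is irreducible of dimension $r-1$. Let $\mathcal{K}_j$ be the sheaf associated with $U\mapsto\K_j(\T/\T_{X_G\setminus U})$.

The \emph{triangulated Gersten conjecture} \cite{Kle16b} asserts that the inclusions $\T_{(i)}\subset\T_{(i+1)}$, for $i\le r-2$, induce zero on all sheafified $\K$-groups. When it holds, the Gersten complexes are flasque resolutions of the sheaves $\mathcal{K}_j$. This gives Klein's Bloch formula
\begin{equation}\label{bloch}
\iCH_{r-1-c}(\T)\cong\Hh^c(X_G,\mathcal{K}_c),
\end{equation}
and his intersection product is the cup product on the right.

\begin{dfn}
We call $G$ \emph{effaceable} at a finite set $\Sigma\subset X_G$ if the following holds. Given closed subsets $Y\subset Z\ne X_G$ with $Y\cap\Sigma=\emptyset$, there are closed subsets $Y'\subset Z'$, containing $Y$ and $Z$ respectively, such that $\dim Z'\le\dim Z+1$, $\ Y'\cap\Sigma=\emptyset$, and $\K_*(\T_Z/\T_Y)\to\K_*(\T_{Z'}/\T_{Y'})$ is zero.
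\end{dfn}

The stalk at $x$ of the sheafified $\K_j(\T_{(i)})$ is the colimit of the groups $\K_j(\T_Z/\T_Y)$ with $\dim Z\le i$ and $x\notin Y$. So effaceability at every point implies the conjecture.

\begin{prop}\label{efface}
The $p$-group $G=(\Z/q)^r$, $q>1$, is effaceable at every finite set $\Sigma$.
\end{prop}
\begin{proof}
Let $V\subset A=kG$ be the span of $x_1,\dots,x_r$. By the theory of rank varieties \cite{Car83,AS82}, applied as in Lemma \ref{generic}, there is a homeomorphism $X_G\cong\PP(V)$ under which a closed point $[v]$ lies outside $\supp M$ if and only if $M$ is perfect over $k[v]$.

We replace each point of $\Sigma$ by a closed specialization outside $Y$. By excision we may assume that $Z\setminus Y$ is non-empty and dense in $Z$, so that $Y$ has codimension at least two. Choose a closed point $[z]$ outside $Z\cup\Sigma$ and outside all lines joining a point of $\Sigma$ to a point of $Y$. Then choose a hyperplane $\PP(H)$ that misses $[z]$ and $\Sigma$. For a closed set $E\subset Z$, let $c(E)$ be the cone over $E$ with vertex $[z]$, where $c(\emptyset)=\{[z]\}$. By our choices, $c(Y)$ misses $\Sigma$.

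The group $\mathrm{GL}(V)$ acts on the algebra $A$. So Lemma \ref{project} applies to $z$, with $A'$ the subalgebra generated by $H$. We claim that for $M$ supported in $Z$,
\[\supp\Inf\rho M\subset c(\supp M),\qquad\supp\Ind\rho M\subset\PP(H).\]
Suppose that the line through $[z]$ and $[v]\in\PP(H)$ misses $\supp M$. Then $M$ has empty rank variety over $k[v,z]$, so it is perfect over this algebra. Hence $\rho M$ is perfect over $k[v]$. Every element $v+\lambda z$ acts on $\Inf\rho M$ as $v$, which proves the first inclusion. The second holds because $A=A'\otimes k[v]$ for all $v\in V\setminus H$.

Put $Z'=c(Z)$ and $Y'=c(Y)\cup(Z'\cap\PP(H))$. We compute the quotients $\T_Z/\T_Y$ and $\T_{Z'}/\T_{Y'}$ from the corresponding subcategories of $\Db(A)$. By the first inclusion, all functors in the filtrations of Lemma \ref{project}(b) descend to these quotients. By additivity, the natural functor and $\Ind\circ\rho$ induce the same map on $\K$-groups. By the second inclusion, $\Ind\circ\rho$ is the zero functor to $\T_{Z'}/\T_{Y'}$.
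\end{proof}

\subsection{Existence of the product}
\begin{thm}\label{gersten}
Let $G$ have abelian Sylow $p$-subgroups of rank $r\ge1$, and let $\T=kG\stab$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The triangulated Gersten conjecture holds for $\T$.
\item $\iCH_*(\T)$ has a $\K_0(\T)$-bilinear product with unit $[k]\in\iCH_{r-1}(\T)$.
\item For every $p$-regular $g$ there is a $q_g\ge1$ with $S_g\cong(\Z/q_g)^r$.
\end{enumerate}
In this case the intersection product gives a ring isomorphism
\[W\otimes\iCH_*(\T)\cong\prod_g(W/q_g)[h]/(h^r),\]
with $h$ in codimension one. For $G=(\Z/q)^r$ we have $\iCH_*(\T)\cong(\Z/q)[h]/(h^r)$.
\end{thm}
\begin{proof}
(i) implies (ii), since (\ref{bloch}) is $\K_0(\T)$-linear and sends $[k]$ to $1$.

Assume (ii). The ideal $F_{r-2}$ kills $[k]\in F_{r-1}/F_{r-2}$, so it kills $\iCH_0(\T)=F_0$. By (\ref{filtration}), the $g$-component of $W\otimes F_{r-2}$ is generated by $q_r(S_g)$, and that of $W\otimes F_0$ is isomorphic to $W/q_1(S_g)$. Hence $q_1(S_g)$ divides $q_r(S_g)$, which is (iii).

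Assume (iii). Let $x\in X_G$, and let $Y\subset Z\ne X_G$ be closed with $x\notin Y$. For each $g$ with $S_g\ne1$, the set $f_g^{-1}(Z)$ is a proper subset of $X_{S_g}$, because $S_g$ has rank $r$. Apply Proposition \ref{efface} to $f_g^{-1}(Y)\subset f_g^{-1}(Z)$ and $\Sigma=f_g^{-1}(x)$, and call the resulting sets $Y_g'\subset Z_g'$. Put
\[Y'=Y\cup\bigcup_gf_g(Y'_g),\qquad Z'=Z\cup\bigcup_gf_g(Z'_g).\]
By (\ref{supports}), every $\Psi_{g,\psi}\circ\Phi_{g,\chi}$ induces zero from $\K_*(\T_Z/\T_Y)$ to $\K_*(\T_{Z'}/\T_{Y'})$. By Lemma \ref{brauer}, $G$ is effaceable at $x$. This proves (i).

It remains to find the ring. By excision, $\K$-theory satisfies descent on the finite-dimensional noetherian space $X_G$. So there is a multiplicative spectral sequence $\Hh^a(X_G,\mathcal{K}_j)\Rightarrow\K_{j-a}(\T)$. It filters $\K_0(\T)$ by ideals, with graded pieces that are subquotients of the groups $\Hh^c(X_G,\mathcal{K}_c)$, $0\le c<r$. By (\ref{bloch}) and Theorem \ref{main}, the orders of these groups multiply to $|\K_0(\T)|$. Hence they are the graded pieces themselves, and the cup product is induced by the product of $\K_0(\T)$, up to signs depending only on the degrees.

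After tensoring with $W$, the factor $W/q_g^r$ is thus filtered with $r$ graded pieces $W/q_g$. The filtration must be the $q_g$-adic one. So the $c$-th power of the class $h$ of $q_g$ generates the piece of codimension $c$. For $G=(\Z/q)^r$ the same argument applies to $\K_0(\T)=\Z/q^r$.
\end{proof}

\begin{ex}
The conditions hold for all elementary abelian $p$-groups and for $\mathrm{SL}_2(p^r)$. They fail for $\Z/4\times\Z/2$, although its spectrum is $\PP^1$. In that case the class $[k]$ has order $2$, while $\CH_0\cong\Z/4$.
\end{ex}

\section{Arbitrary finite groups}

\subsection{Dimensions and integral cohomology}
We now relate the torsion in the Chow groups to the torsion in $\Hh^*(G,W)$. The idea that topological Hochschild homology in characteristic $p$ remembers a lift to $W$ is taken from \cite{PV19}. We say that a class in $\Hh^*(G,W)$ vanishes on a subset of $X_G$ if its reduction modulo $p$ does.

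We use two facts. First, $\pi_*\THH(k)=k[u]$ and $\pi_*\THH(k)^{hS^1}=W[u,v]/(uv-p)$, with $|u|=2=-|v|$. Second, there is an $S^1$-equivariant $E_\infty$-map $W\to\THH(k)$, for the trivial action on $W$, that induces reduction on $\pi_0$. For $\mathbb{F}_p$ these are in \cite[\S IV.4]{NS18}, and they extend to $k$ by base change to the spherical Witt vectors.

\begin{thm}\label{annihilate}
Let $G$ be a finite group and $M$ a $kG$-module. If $\zeta\in\Hh^{2n}(G,W)$, $n>0$, vanishes on $\supp M$, then $(\dim_kM)\,\zeta^N=0$ for $N\gg0$.
\end{thm}
\begin{proof}
Restriction to a Sylow subgroup is injective on cohomology, so we may assume that $G$ is a $p$-group. Consider the localized cochain algebras $\Lambda=W^{hG}[\zeta^{-1}]$ and $\overline\Lambda=k^{hG}[\zeta^{-1}]$. The ring $\pi_0\Lambda$ is killed by $|G|$. Let $p^a$ be the order of its unit. We must show that $p^a$ divides $\dim M$.

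In $\K_0(\Db(kG))=\K_0(k^{hG})$ we have $[M]=\dim M$. The class $\zeta$ acts nilpotently on $M$, so $M$ becomes zero over $\overline\Lambda$. Thus $\dim M=0$ in $\K_0(\overline\Lambda)$.

Let $E=\tau_{\le2a}\THH(k)$, so that $\pi_0E^{hS^1}\cong W/p^{a+1}$. As $E$ is a perfect $W$-module, we have
\[E':=\Lambda\otimes_WE\simeq E^{hG}[\zeta^{-1}],\]
where $G$ acts trivially on $E$. This is an $E_\infty$-ring with circle action. The non-equivariant map $k\to\THH(k)$ induces an $E_\infty$-map $k^{hG}\to E^{hG}$. The images of $\zeta$ under this map and under $W^{hG}\to E^{hG}$ agree modulo the kernel of $\pi_*E^{hG}\to\pi_*k^{hG}$. This kernel is nilpotent, because the Postnikov filtration of $E$ is finite and multiplicative. So we obtain an $E_\infty$-map $\overline\Lambda\to E'$. By the universal property of $\THH$, it extends to an equivariant map $\THH(\overline\Lambda)\to E'$. The trace now gives a homomorphism $\K_0(\overline\Lambda)\to\pi_0(E')^{hS^1}$ that preserves $1$.

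The ring $W/p^a$ is self-injective, so $W\cdot1$ is a direct summand of the $W/p^a$-module $\pi_0\Lambda$. Every complex of $W$-modules is equivalent to its homology. Hence there is a $W$-linear map $\Lambda\to W/p^a$ that preserves $1$. It induces an equivariant map $E'\to E/p^a$ under $E$. So $\dim M$ kills the image of $1$ in $\pi_0(E/p^a)^{hS^1}$. That image has order $p^a$, since $(\pi_0E^{hS^1})/p^a\cong W/p^a$ injects into this group.
\end{proof}

\begin{cor}\label{fundamental}
Let $G$ have $p$-rank $r\ge1$. Suppose that the $\Hh^{\mathrm{ev}}(G,W)$-module $p^{a-1}\Hh^{>0}(G,W)$ has Krull dimension $r$. Then the order of $[k]$ in $\CH_{r-1}(kG\stab)$ is divisible by $p^a$.
\end{cor}
\begin{proof}
Suppose that $m[k]=0$. As $\Rat_{r-1}=0$, sequence (\ref{loc}) gives $m[k]=[M]$ in $\K_0(kG\stab)$ for a module $M$ of complexity less than $r$. In particular $\dim M\equiv m$ modulo $|G|_p$. Choose an $r$-dimensional component of the support of $p^{a-1}\Hh^{>0}(G,W)$. Choose a class of positive even degree in $\Hh^*(G,k)$ that vanishes on $\supp M$ but not on this component. A suitable power of it lifts to a class $\zeta\in\Hh^*(G,W)$. Then $p^{a-1}\zeta^N\ne0$ for all $N$, whereas $m\zeta^N=0$ for $N\gg0$ by Theorem \ref{annihilate}.
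\end{proof}

\begin{rem}\label{nonabelian}
The isomorphism $\iCH_i\cong F_i/F_{i-1}$ does not hold for all groups. Let $G$ be a Sylow $2$-subgroup of $\mathrm{SL}_3(4)$. It has two maximal elementary abelian subgroups $E_1,E_2$. They are normal of rank $4$ and meet in rank $2$, so $X_G$ consists of two threefolds meeting in a curve. In the idempotent completion of $\T/\T_{(1)}$, the unit therefore splits into two summands, one supported on each component \cite{Bal07}. Their cycles lie in $\ker\delta$, as they lift to $\K_0(\T/\T_{(1)})$. Restriction to $E_1$ and $E_2$ then maps $\iCH_3(\T)$ onto $(\Z/2)^2$, by Corollary \ref{pgroup}. But $\K_0(\T)$ is cyclic.
\end{rem}

\section{The two definitions of rational equivalence}
We construct a rational equivalence that is not a sum of divisors. It comes from a class in $\K_1$ of a quartic surface that is not a sum of classes of automorphisms. Producing such classes from degenerating rational curves on K3 surfaces is a method of Chen and Lewis \cite{CL05}. The passage from a projective variety to complexes supported at the vertex of its cone follows Roberts and Srinivas \cite{RS03}.

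\subsection{A pencil of quartic surfaces}
We work over $\mathbb{C}$ and put
\[f=z(xyz+x^3+ty^3)+w(y^3+z^3+w^3).\]
Let $\mathcal{Y}\subset\PP^3\times\mathbb{A}^1$ be the pencil $f=0$ with parameter $t$. Let $Y_0$ be its fibre at $t=0$, and $Y$ its generic fibre over $F=\mathbb{C}(t)$.

The surface $Y_0$, and hence $Y$, is smooth. Indeed, if $z=0$, the vanishing of the partial derivatives gives $x=y=w=0$. If $z=1$, then $f_x=f_z=0$ gives $y=-3x^2$ and $w=5x^3/3$. The other two equations become $x+45x^7=0$ and $1-27x^6+\frac{500}{27}x^9=0$, which have no common root.

Let $N\subset\Pic(Y_0)$ be the image of the specialization map from $\Pic(Y_{\overline F})$. It does not depend on the place of $\overline F$ over $t=0$, as these places are conjugate. Specialization preserves intersection numbers, and $\Pic(Y_0)/N$ is torsion-free \cite[Proposition 3.6]{MP12}.

\begin{lma}\label{line}
The line $L=\{x=w=0\}\subset Y_0$ has infinite order in $\Pic(Y_0)/N$.
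\end{lma}
\begin{proof}
Otherwise $[L]$ is the specialization of a class of square $-2$ and degree $1$. By Riemann--Roch this class is effective, so it is the class of a line. The limit of that line lies in $|L|=\{L\}$. Thus the scheme of lines in the fibres of the pencil has positive dimension at $L$.

A tangent vector to this scheme at $L$ is given by $x=\varepsilon a$, $w=\varepsilon b$, $t=\varepsilon s$. Here $a,b$ are linear forms in $y,z$, and $s$ is a scalar, subject to
\[ayz^2+sy^3z+b(y^3+z^3)=0.\]
Setting $y=0$ and then $z=0$ gives $b=0$. It follows that $a=s=0$, a contradiction.
\end{proof}

Let $\partial\colon\K_1(Y)\to\K_0(Y_0)$ be the boundary map at $t=0$. Let $F'/F$ be finite, $\lambda\in F'^\times$, and $\mathcal{G}$ a coherent sheaf on $Y_{F'}$. The boundary map commutes with finite direct images and is linear over $\K_0$ of the total space. Therefore
\begin{equation}\label{decomposable}
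\partial\big(\mathrm{tr}_{F'/F}(\lambda\cdot[\mathcal{G}])\big)=\pm\sum_{v\mid0}v(\lambda)\,\mathrm{sp}_v[\mathcal{G}],
\end{equation}
where $\mathrm{sp}_v\colon\K_0(Y_{F'})\to\K_0(Y_0)$ is specialization. The determinant of this class lies in $N$.

\begin{lma}\label{eta}
Let $h=1-[\Oo(-1)]$. There is a class $\eta\in\K_1(Y)$ with $h\eta=0$ and $\det\partial\eta\equiv\pm3[L]$ modulo $N$.
\end{lma}
\begin{proof}
The pencil contains the family of plane cubics $w=xyz+x^3+ty^3=0$. Its generic fibre $C$ has a node at $x=y=0$. The function $u=y/x$ is a coordinate on the normalization $\nu\colon\PP^1_F\to C$, and $u=0,\infty$ are the two points over the node. So $u$ has trivial divisor on $C$, and it lifts to a class $\eta_0\in\mathrm{G}_1(C)$ in the $\K$-theory of coherent sheaves.

The special fibre is the union of $L$ and the conic $yz+x^2=0$. The equation $x(yz+x^2)=-ty^3$ shows that $u$ has order $-1$ along $L$ and order $0$ along the conic. Hence $\det\partial\eta_0=\pm[L]$.

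Represent $h$ by a plane that misses the node. Then $h\eta_0$ comes from a finite subscheme of the smooth locus of $C$. So it is the direct image of a class in $\K_1(\PP^1_F)$ that vanishes at the generic point. Such a class has the form $\lambda\cdot[\Oo_{\mathrm{pt}}]$ with $\lambda\in F^\times$. Since $\nu^*\Oo(1)=\Oo(3)$, we get $h\cdot(\lambda\cdot[\nu_*\Oo])=3h\eta_0$. Let $\eta$ be the image of $3\eta_0-\lambda\cdot[\nu_*\Oo]$ in $\K_1(Y)$. Then $h\eta=0$, and by (\ref{decomposable}) the second term does not affect $\det\partial\eta$ modulo $N$.
\end{proof}

\subsection{The family of cones}
\begin{thm}\label{counter}
Let $X=\{f=0\}\subset\mathbb{A}^5_{\mathbb{C}}$, and equip $\T=\Dperf(X)$ with the Krull dimension. The kernel of $\ch_0(\T)\to\CH_0(\T)$ contains an element of infinite order.
\end{thm}
\begin{proof}
Let $\widetilde X$ be the total space of $\Oo(-1)$ on $\mathcal{Y}$. The natural map $\pi\colon\widetilde X\to X$ contracts the zero section $\mathcal{Y}$ to the $t$-axis and is an isomorphism elsewhere. Let $S$ be the base change of $\widetilde X$ to the local ring of $X$ at the origin. It is regular, with closed fibre $Y_0$. Define
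\[c\colon\Cyc_0=\K_0(\T_{(0)})\xrightarrow{\pi^*}\K_0(S\text{ on }Y_0)=\K_0(Y_0)\xrightarrow{\det}\Pic(Y_0)/N.\]
By Lemma \ref{line}, it suffices to show that $c$ vanishes on $\Div_0$ and takes the value $\pm3[L]$ on $\Rat_0$.

Let $\alpha,\beta\colon b\to a$ be morphisms in $\T_{(1)}$ whose cones have finite support. The cohomology sheaves $\mathcal{H}^n(\pi^*a)$, restricted to $S\setminus Y_0$, carry automorphisms $\varphi_n$ induced by $\alpha\beta^{-1}$. They are supported on the disjoint union of $Y$ and finitely many points, namely the generic points of the other curves of $\supp a$ through the origin. The boundary map for coherent sheaves sends the class of $\varphi_n$, up to a fixed sign, to the difference of the classes $[\operatorname{coker}]-[\ker]$ of $\mathcal{H}^n(\pi^*\alpha)$ and $\mathcal{H}^n(\pi^*\beta)$. Hence
\[\pi^*\big([\cone\alpha]-[\cone\beta]\big)=\pm\sum_n(-1)^n\,\partial[\varphi_n]\quad\text{in }\K_0(Y_0).\]

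The closures of the finitely many points meet $Y_0$ in finite sets. So they contribute classes of points, which have trivial determinant. It remains to consider a coherent sheaf supported on $Y$ with an automorphism $\varphi$. Filtering by powers of the ideal of $Y$, we may assume that it is an $\Oo_Y$-module. As $Y$ is proper, $\varphi$ is algebraic over $F$. Filtering again, we may assume that $F'=F[\varphi]$ is a field. Then the sheaf is the direct image of a sheaf $\mathcal{G}$ on $Y_{F'}$, and $\varphi$ is multiplication by some $\lambda\in F'^\times$. By (\ref{decomposable}), $\det\partial[\varphi]\in N$. Thus $c(\Div_0)=0$.

Now let $o$ be the vertex of the cone $X_F$, and put $U=X_F\setminus\{o\}=\widetilde X_F\setminus Y$. Localization on $\widetilde X_F$ gives an exact sequence
\[\K_2(U)\to\K_1(Y)\to\K_1(\widetilde X_F)\cong\K_1(Y).\]
By the self-intersection formula, the second map is multiplication by $1-[\Oo(1)]=-[\Oo(1)]\,h$. So the class $\eta$ of Lemma \ref{eta} is the boundary of an element of $\K_2(U)$. Let $\xi\in\K_1(X_F\text{ on }o)$ be the boundary of the same element on $X_F$. Then $\pi^*\xi=\eta$.

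By \cite[Theorem 3.24]{Bal07}, the idempotent completion of $\T_{(1)}/\T_{(0)}$ is the direct sum, over the curves in $X$, of the categories of perfect complexes with finite length homology over their generic local rings. So $\K_1(X_F\text{ on }o)$ is the summand of $\K_1(\T_{(1)}/\T_{(0)})$ that belongs to the $t$-axis. The boundary of $\xi$ in $\K_0(\T_{(0)})$ vanishes in $\K_0(\T_{(1)})$, so it lies in $\Rat_0$. Boundary maps commute with $\pi^*$, so $c$ sends it to $\det\partial\eta=\pm3[L]$.
\end{proof}

\end{document}
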